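\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\sm}{s_{\mathrm{m}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks

\begin{document}

\title{General form of gauge-invariant massive BF models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The consistent interactions among any finite collection of four-dimensional Abelian BF models and massless real scalars are determined to all orders in the coupling constant by means of local BRST cohomology. Only locality and Poincar\'e invariance are assumed, so the number of derivatives is not restricted. Up to formal field redefinitions, every deformation is obtained by gauging rigid symmetries of a family of scalar Lagrangians parameterized by the BF scalars. Necessary and sufficient consistency equations are given. One of them contains an obstruction of degree five in the ghosts, which is absent for two-derivative sigma models. The solutions include the two known classes with a mass term for the BF vector field, and models with a positive mass matrix for every real Lie algebra. In all these theories the excitations of a Poincar\'e-invariant solution have spin zero, so the mass term never produces a massive vector particle.
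\end{abstract}

\section{Introduction\label{intro}}

Topological BF theories have no local degrees of freedom, but they admit many self-interactions and couplings to matter. Both can be studied by deforming the solution to the master equation~\cite{BH,BBH1,BBH2}. The self-interactions are well understood. BF theories are sigma models of AKSZ type~\cite{AKSZ}, whose local BRST cohomology was reduced to a finite-dimensional problem in~\cite{BG}. In four dimensions they are governed by the Lie algebroids up to homotopy of~\cite{IU}.

Less is known when propagating matter is present. The couplings of one BF model and of a collection of them were studied in~\cite{AP2003} and~\cite{EPJC2005}. The latter work limits the number of derivatives and takes the matter transformations to be linear. Bizdadea and Saliu~\cite{BS} treated one BF model and $N$ massless scalars, with at most two derivatives and without the vertex quadratic in the two-form. They reduced the problem to two consistency equations and exhibited two classes of solutions with a mass term for the BF vector field, which they interpreted as a new mechanism of mass generation. More recently, Dneprov, Donchenko, and Grigoriev~\cite{DDG} constructed deformations of a gauge theory plus a BF sector by flat gauging of a graded Lie algebra of symmetries. These works supply classes of interacting models. As far as we know, the general deformation has not been determined.

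The aim of this paper is to determine it. We allow any numbers of BF and matter fields, any number of derivatives, and new vertices at every order in the coupling constant. We keep the vertex quadratic in the two-forms and assume nothing about the ranks of the structure functions. There are two main results.
\begin{enumerate}
\item Every consistent deformation is equivalent to one built, by an explicit recursion, from four BF structure functions, a family of scalar Lagrangians, and rigid symmetries of that family. Such data give a consistent deformation if they satisfy equations (\ref{c1})--(\ref{c6}), and data satisfying these equations exhaust all possibilities.
\item In each of these theories, the physical modes around a Poincar\'e-invariant solution are those of the ungauged scalar Lagrangian.
\end{enumerate}
The first result extends the two classes of~\cite{BS} to a complete list, and the second settles the meaning of the mass term for the whole list. That a flat connection adds no local degrees of freedom is known from examples, starting with the Freedman--Townsend model~\cite{FT}, and from~\cite{DDG}. What is new is that no consistent interaction escapes this pattern.

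Several of our tools are borrowed. We use the ladder fields of~\cite{AKSZ,BG}, Sorella's operator for the descent equations~\cite{Sorella}, and the constant ghosts of~\cite{BHW}. The passage from rigid symmetries to form-valued backgrounds appears in the treatment of Noether's theorem in~\cite{CG}.

The paper is organized as follows. Section~\ref{model} introduces the free model and Section~\ref{deform} recalls the deformation procedure. Section~\ref{first} lists the cohomological properties we need and gives the first-order deformation. In Section~\ref{high} we solve the problem to all orders. Section~\ref{inter} collects the main results and presents explicit models, and Section~\ref{concl} contains the conclusions. The cohomological properties are proved in two appendices.

\section{Starting model\label{model}}

We work on four-dimensional Minkowski spacetime. The BF sector consists of scalars $\varphi^i$ and three-forms $H_i$ ($i=1,\dots,n_0$), together with one-forms $A^a$ and two-forms $B_a$ ($a=1,\dots,n_1$). The matter fields are real scalars $\phi^A$ ($A=1,\dots,N$). With wedge products understood, the free action is
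\begin{equation}
S^{\mathrm L}=\int\big(d\varphi^iH_i+dA^aB_a\big)+S^{\mathrm m},\qquad
S^{\mathrm m}=\tfrac12\int d^4x\,k_{AB}\,\partial_\mu\phi^A\partial^\mu\phi^B, \label{free}
\end{equation}
where the constant positive matrix $k_{AB}$ lowers matter indices. The gauge transformations are $\delta A^a=d\epsilon^a$, $\delta B_a=-d\xi_a$, $\delta H_i=d\zeta_i$. For $n_0=n_1=1$ this is the model of~\cite{BS} in dual notation.

The fields, ghosts, and antifields of the BF sector are generated from
\begin{equation}
u=\{\varphi^i,\eta^a,\beta_a,\chi_i\},\qquad \gh(u)=0,1,2,3,
\end{equation}
as the antisymmetric tensors $u_{\mu_1\dots\mu_p}=b_{\mu_1}\cdots b_{\mu_p}u$, $0\le p\le4$. The $b_\mu$ are anticommuting derivations of ghost number $-1$. They commute with $\partial_\nu$ and annihilate $\phi^A$ and the antifields $\phi^*_A$. Parity is ghost number plus form degree modulo $2$, and derivations act from the left.

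Let $\cO$ be the algebra of functions of the undifferentiated $u$, smooth in $\varphi$ and polynomial in the rest. For $f\in\cO$ we put
\begin{equation}
b=dx^\mu b_\mu,\qquad \tilde f=e^bf=f(\tilde u),\qquad I(f)=\int\tilde f,
\end{equation}
where the integral retains the four-form part. The components of $\tilde\varphi,\tilde\eta,\tilde\beta,\tilde\chi$ of ghost number $0$ are $\varphi,A,B,H$.

The algebra $\cO$ carries the canonical odd bracket with $\{\varphi^i,\chi_j\}=\delta^i_j$ and $\{\eta^a,\beta_b\}=\delta^a_b$. The BF antibracket is given by the same formula in terms of functional derivatives with respect to $\tilde u$~\cite{AKSZ}, and $(\phi^A,\phi^*_B)=\delta^A_B$. The free master equation is solved by
\begin{equation}
S=S^{\mathrm{BF}}+S^{\mathrm m},\qquad S^{\mathrm{BF}}=\int\big(d\tilde\varphi^i\,\tilde\chi_i+d\tilde\eta^a\,\tilde\beta_a\big).
\end{equation}
The BRST differential $s=(S,\cdot)=s_0+\sm$ has a BF part and a matter part,
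\begin{equation}
s_0u=0,\quad s_0b_\mu+b_\mu s_0=\partial^{\mathrm{BF}}_\mu,\qquad \sm\phi^A=0,\quad \sm\phi^*_A=-\Box\phi_A. \label{s}
\end{equation}
Here $\partial_\mu=\partial^{\mathrm{BF}}_\mu+\partial^{\mathrm m}_\mu$, and likewise $d=d^{\mathrm{BF}}+d^{\mathrm m}$, according to the variables that are differentiated. From (\ref{s}) we get
\begin{equation}
e^{-b}(s_0+d)e^{b}=s_0+d^{\mathrm m}, \label{conj}
\end{equation}
so $(s_0+d)\tilde f=0$ and $sI(f)=0$.

The derivation $(I(f),\cdot)$ acts on $u$ as $\{f,\cdot\}$ and annihilates the matter variables. It commutes, in the graded sense, with $b_\mu$, $\partial_\mu$, and $s_0$. We denote it by $\{f,\cdot\}$ as well. In particular $(I(f),I(f'))=I(\{f,f'\})$.

\section{Deformation procedure\label{deform}}

A consistent deformation~\cite{BH} is a formal power series of ghost number $0$,
\begin{equation}
\bar S=S+gS_1+g^2S_2+\cdots,\qquad(\bar S,\bar S)=0.
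\end{equation}
Two deformations are equivalent if they are related by canonical transformations $\exp(Y,\cdot)$, with $Y$ of ghost number $-1$ and of order at least $g$. These implement local redefinitions of fields and gauge parameters. The transformation generated by $g^rY$ changes $\bar S$ by $-g^rsY+O(g^{r+1})$.

At order one the master equation reads $sS_1=0$, so the inequivalent first-order deformations are the classes of $H^0(s|d)$. We use the higher-order equations in the following form. If $\bar S$ is consistent and $\bar S=S'+g^rZ+O(g^{r+1})$ for some functional $S'$ and some $r\ge1$, then
\begin{equation}
\tfrac12(S',S')=-g^r\,sZ+O(g^{r+1}). \label{obs}
\end{equation}

\section{Setting the problem. First-order deformation\label{first}}

At each order in $g$, a functional is the integral of a density with the following properties. It is invariant under the connected Lorentz group and has no explicit dependence on $x$. It is smooth in the undifferentiated $\varphi$ and $\phi$, and polynomial in the other variables and in derivatives up to a finite order. Densities are identified modulo divergences of currents of the same kind. These are the hypotheses of~\cite{BS} without the derivative order assumption.

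Four gradings will be used:
\begin{itemize}
\item the \emph{matter antifield number} $j$ counts the $\phi^*$;
\item the \emph{rank} $p$ counts the operators $b_\mu$;
\item the \emph{weight} is the number of derivatives plus $p+2j$;
\item the \emph{$B$-degree} counts the components of $\tilde\beta$ and $\tilde\chi$.
\end{itemize}
The differential $s_0$ lowers $p$ by one and $\sm$ lowers $j$ by one. Each preserves the other three gradings. Between functionals of $B$-degree $0$ only the matter antibracket contributes; it adds ranks and lowers the total weight by two.

A \emph{rigid functional} is a functional of $\phi$ and $\phi^*$ in which the $u$ are constant parameters. Let $\pi$ set to zero all BF variables except the undifferentiated $u$. It maps functionals to rigid ones, preserves the matter antibracket, commutes with every $\{f,\cdot\}$, and satisfies
\begin{equation}
\pi s_0=0,\qquad \pi s=\sm\pi,\qquad \pi I(f)=0.
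\end{equation}
A rigid functional $F$ has a distinguished density, namely the value of any of its densities at $\phi=\phi^*=0$ plus
\begin{equation}
\int_0^1\frac{dt}{t}\Big(\phi^A\frac{\delta F}{\delta\phi^A}+\phi^*_A\frac{\delta F}{\delta\phi^*_A}\Big)[t\phi,t\phi^*].
\end{equation}
Regarding the $u$ in this density as fields gives a functional $\lambda F$ of rank $0$, with $\pi\lambda F=F$. The map $\lambda$ preserves the weight and commutes with every $\{f,\cdot\}$.

To a symmetric matrix $M^{ab}(\varphi)$ we associate the derivation
\begin{equation}
X=\{\tfrac12M^{ab}\beta_a\beta_b,\cdot\},\qquad X\varphi^i=0,\quad X\eta^a=-M^{ab}\beta_b.
\end{equation}
For a functional $\Gamma$ of $B$-degree $0$,
\begin{equation}
X\Gamma=0\quad\Longleftrightarrow\quad\tilde M^{ab}\frac{\delta\Gamma}{\delta\tilde\eta^a}=0, \label{Xinv}
\end{equation}
and similarly for rigid functionals.

The following properties are proved in Appendices~\ref{A} and~\ref{B}.
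\begin{description}
\item[(P1)] If $\vartheta\in\cO$ has positive ghost number and $I(\vartheta)$ is $s$-exact or $s_0$-exact, then $\vartheta=0$.
\item[(P2)] If $sZ=0$ and $\pi Z=0$, then $Z=I(\vartheta)+sY$ with $\vartheta\in\cO$ and $\pi Y=0$. The same holds with $s_0$ in place of $s$.
\item[(P3)] Consider functionals $\Gamma$ of $B$-degree $0$ and of positive degree in the components of $\tilde\eta$. (The second condition is automatic in positive ghost number.) There are linear maps $h$ and $\tau$, independent of $M$, such that
\begin{align}
s_0\Gamma=0,\ \pi\Gamma=0\quad&\Longrightarrow\quad\Gamma=s_0h\Gamma+I(\tau\Gamma), \label{h1}\\
X\Gamma=0\quad&\Longrightarrow\quad Xh\Gamma=0. \label{h2}
\end{align}
The map $h$ raises the rank by one and preserves the weight and the $B$-degree. The element $\tau\Gamma\in\cO$ depends only on $\varphi$ and $\eta$, and vanishes in ranks other than $4$. When $M$ and $\Gamma$ are series in $g$, both implications hold also modulo any power of $g$.
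\item[(P4)] On rigid functionals with $j\ge1$ there is a linear map $\kappa$, which raises $j$ by one and anticommutes with every $X$, such that $\sm\kappa+\kappa\sm=1$ for $j\ge2$. The map $\Pi=\sm\kappa$ is a projector onto the $\sm$-exact functionals.
\item[(P5)] The $\sm$-cohomology classes of rigid functionals with $j=1$ are uniquely represented by $\int d^4x\,\phi^*_A(n^A+T^{AB}\phi_B)$, where $n^A$ and $T^{AB}=-T^{BA}$ belong to $\cO$.
\end{description}
Implication (\ref{h2}) is what allows us to treat matrices $M^{ab}$ whose rank varies with $\varphi$ and $g$.

The first-order deformation follows at once. If $y$ is a rigid $\sm$-cocycle of ghost number $0$, then (P2) gives $s\lambda y=I(\vartheta)+sY$ with $\pi Y=0$, and (P1) gives $\vartheta=0$. Hence $\lambda y-Y$ is an $s$-cocycle that projects onto $y$. By (P1) and (P2), the kernel of $\pi$ in cohomology is isomorphic to the part of $\cO$ of ghost number $4$. The general element of that part is $\Theta=\Theta_0+\Theta_1+\Theta_2$, with
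\begin{gather}
\Theta_0=\tfrac1{4!}\Lambda_{abcd}(\varphi)\eta^a\eta^b\eta^c\eta^d,\qquad \Theta_2=\tfrac12M^{ab}(\varphi)\beta_a\beta_b, \nonumber\\
\Theta_1=-W^i_a(\varphi)\eta^a\chi_i+\tfrac12C^c_{ab}(\varphi)\eta^a\eta^b\beta_c. \label{Theta}
\end{gather}
Using (P4) and (P5), we conclude that $H^0(s|d)$ is parameterized by
\begin{enumerate}
\item the functions $W,C,M,\Lambda$, which give the BF self-interactions of~\cite{EPJC2005,IU};
\item $n_1$ infinitesimal Euclidean motions $n^A_a(\varphi)+T^{AB}_a(\varphi)\phi_B$;
\item a Lagrangian for $\phi$ with parameters $\varphi$, taken modulo divergences and terms that vanish when $\Box\phi=0$.
\end{enumerate}

\section{Higher-order deformations\label{high}}

\subsection{Construction of the deformed functional}

By a \emph{set of data} $\cD=\{\Theta,L,R\}$ we mean the following series in $g$:
\begin{itemize}
\item a function $\Theta=O(g)$ of the form (\ref{Theta});
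\item a rigid Lagrangian $L(\varphi;[\phi])$, equal to the free one at $g=0$;
\item Lorentz scalars $R^A_a(\varphi;[\phi])=O(g)$.
\end{itemize}
Here $[\phi]$ stands for $\phi$ and its derivatives. We set $Q=\{\Theta_1,\cdot\}$ and $X=\{\Theta_2,\cdot\}$, so that
\begin{equation}
Q\varphi^i=W^i_a\eta^a,\qquad Q\eta^c=-\tfrac12C^c_{ab}\eta^a\eta^b.
\end{equation}
To every set of data, consistent or not, we attach a functional $S[\cD]$ in two steps.

The first step produces a rigid functional $F=\sum_jF_j$. It starts from
\begin{equation}
F_0=\int d^4x\,L,\qquad F_1=\int d^4x\,\phi^*_AR^A_a\eta^a.
\end{equation}
The differential $s_L=(F_0,\cdot)$ equals $\sm+O(g)$. By (P4), the operator $s_L\kappa+\kappa s_L$ is $1+O(g)$ for $j\ge2$, hence invertible there, and it commutes with $s_L$ in that range. Therefore $\kappa_L=(s_L\kappa+\kappa s_L)^{-1}\kappa$ satisfies
\begin{equation}
s_L\kappa_L+\kappa_Ls_L=1\qquad(j\ge2). \label{kL}
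\end{equation}
It follows that $\Omega=s_L\kappa_L\Omega$ whenever $\Omega$ is $s_L$-closed with $j\ge2$, or $s_L$-exact with $j=1$. For $j\ge1$ we define
\begin{equation}
F_{j+1}=-\kappa_L\Omega_j,\qquad \Omega_j=QF_j+\tfrac12\sum_{l=1}^j(F_l,F_{j+1-l}). \label{recF}
\end{equation}
Since $F_j=O(g^j)$, finitely many terms contribute to each order.

The second step turns the parameters into fields. It produces $\Sigma=\sum_p\Sigma_p$, of $B$-degree $0$, by recursion on the rank:
\begin{equation}
\Sigma_0=\lambda F,\qquad\Sigma_{p+1}=-h\Gamma_p,\qquad\Gamma_p=Q\Sigma_p+\tfrac12\sum_{l=0}^p(\Sigma_l,\Sigma_{p-l}). \label{recS}
\end{equation}
Clearly $\pi\Sigma=F$, and $\Sigma=S^{\mathrm m}$ at $g=0$.

To see that $\Sigma$ is local, choose numbers $c_r\ge0$, with $c_0=0$ and $c_r+c_{r'}\le c_{r+r'}$, such that the coefficient of $g^r$ in $\Sigma_0$ has weight at most $2+c_r$. The maps $Q$ and $h$ preserve the weight and the antibracket lowers it by two, so the same bound holds for every $\Sigma_p$. The rank never exceeds the weight. Hence only $p\le2+c_r$ contributes to order $g^r$.

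We finally put
\begin{equation}
S[\cD]=S^{\mathrm{BF}}+I(\Theta)+\Sigma,\qquad\alpha=\tau\Gamma_4. \label{SD}
\end{equation}
The function $\alpha(\varphi,\eta)$ has degree five in $\eta$. Modulo $g^r$, both $S[\cD]$ and $\alpha$ depend only on the data modulo $g^r$. The antibracket of $S[\cD]$ with itself is
\begin{align}
\tfrac12(S[\cD],S[\cD])={}&I(\{\Theta_1,\Theta_2\}) \nonumber\\
&+I\big(\tfrac12\{\Theta_1,\Theta_1\}+\{\Theta_2,\Theta_0\}\big)+X\Sigma \nonumber\\
&+I(Q\Theta_0)+\cE(\Sigma), \label{master}
\end{align}
where the three lines have $B$-degree $2$, $1$, $0$, and
\begin{equation}
\cE(\Sigma)=(s_0+Q)\Sigma+\tfrac12(\Sigma,\Sigma).
\end{equation}

\subsection{The consistency equations\label{cons}}

Let $V_a$ be the transformation of rigid quantities defined by $V_a\varphi^i=W^i_a$ and $V_a\phi^A=R^A_a$, and commuting with $\partial^{\mathrm m}_\mu$. We call the data \emph{admissible} if
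\begin{gather}
\{\Theta_1,\Theta_2\}=0, \label{c1}\\
\tfrac12\{\Theta_1,\Theta_1\}+\{\Theta_2,\Theta_0\}=0, \label{c2}\\
M^{ab}R^A_b=0, \label{c3}\\
V_aL=\partial^{\mathrm m}_\mu j^\mu_a, \label{c4}\\
V_aR^A_b-V_bR^A_a-C^c_{ab}R^A_c=\nu^{AB}_{ab}\,\frac{\delta L}{\delta\phi^B}, \label{c5}\\
Q\Theta_0+\alpha=0, \label{c6}
\end{gather}
for some local currents $j^\mu_a$ and some skew-adjoint differential operators $\nu_{ab}$. Equations (\ref{c4}) and (\ref{c5}) say that the $V_a$ are symmetries of the family $L$ which close up to trivial symmetries.

In components, (\ref{c1}) reads
\begin{equation}
M^{ab}W^i_b=0,\qquad W^i_c\,\partial_iM^{ab}+C^a_{cd}M^{db}+C^b_{cd}M^{ad}=0, \label{c1b}
\end{equation}
where $\partial_i=\partial/\partial\varphi^i$, and (\ref{c2}) reads
\begin{equation}
Q^2\varphi^i=0,\qquad Q^2\eta^b=-M^{ab}\,\partial\Theta_0/\partial\eta^a. \label{c2b}
\end{equation}
These two equations are those of the pure BF theory~\cite{IU}. The third equation of that theory, $Q\Theta_0=0$, is replaced by (\ref{c6}).

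We now prove two statements. Their proofs remain valid when all equalities are read modulo a fixed power of $g$.

\emph{Statement A. Equations (\ref{c1}) and (\ref{c3}) imply $XF=0$ and $X\Sigma=0$.}

We have $XF_0=0$ identically, and $XF_1=0$ is (\ref{c3}). By (\ref{c1}), $X$ anticommutes with $Q$. It is a derivation of the matter antibracket, anticommutes with $\kappa_L$, and commutes with $\lambda$. The claim follows by induction from (\ref{recF}), (\ref{recS}), and (\ref{h2}).

\emph{Statement B. Equations (\ref{c1})--(\ref{c5}) imply $\cE(\Sigma)=I(\alpha)$ and $Q\alpha=0$.}

Although $Q^2$ need not vanish, Statement A together with (\ref{Xinv}) and (\ref{c2b}) gives $Q^2F=0$ and $Q^2\Sigma=0$. Put $\mathcal R=QF+\frac12(F,F)$. The Jacobi identity then yields
\begin{equation}
Q\mathcal R+(F,\mathcal R)=0,\qquad(s_0+Q)\cE+(\Sigma,\cE)=0. \label{bianchi}
\end{equation}

We first show that $\mathcal R=0$. Its component with $j=0$ is $\eta^a\int d^4x\,V_aL$, which vanishes by (\ref{c4}). For $j\ge1$ we have $\mathcal R_j=\Omega_j-s_L\kappa_L\Omega_j$. Explicitly,
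\begin{equation}
\Omega_1=-\tfrac12\int d^4x\,\phi^*_A\,\eta^a\eta^b\big(V_aR^A_b-V_bR^A_a-C^c_{ab}R^A_c\big),
\end{equation}
so (\ref{c5}) says exactly that $\Omega_1$ is $s_L$-exact. Thus $\mathcal R_1=0$. Let $j\ge2$ and assume that the lower components vanish. The first identity in (\ref{bianchi}) gives $s_L\Omega_j=s_L\mathcal R_j=0$, and (\ref{kL}) gives $\mathcal R_j=0$.

Next, the component of $\cE$ of rank $p$ is $\cE_p=\Gamma_p-s_0h\Gamma_p$. We have $\pi\Gamma_0=\mathcal R=0$, while $\pi\Gamma_p=0$ is automatic for $p>0$. Assume that $\cE_l=\delta_{l4}I(\alpha)$ for $l<p$. Since $(\Sigma,I(\alpha))=0$, the second identity in (\ref{bianchi}), in rank $p-1$, gives
\begin{equation}
s_0\Gamma_p=s_0\cE_p=-\delta_{p5}\,I(Q\alpha).
\end{equation}
For $p=5$, property (P1) forces $Q\alpha=0$. Hence $s_0\Gamma_p=0$ in every case, and (\ref{h1}) gives $\cE_p=I(\tau\Gamma_p)=\delta_{p4}I(\alpha)$. This completes the induction.

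Inserting the two statements in (\ref{master}), we find that \emph{$S[\cD]$ solves the master equation for all admissible data}.

\subsection{Absence of other solutions}

Let $\bar S$ be an arbitrary consistent deformation. We construct data order by order, subject to the normalization $\Pi F_1=0$. Suppose that, after some canonical transformations,
\begin{equation}
\bar S=S[\cD]+g^rZ+O(g^{r+1}). \label{ind}
\end{equation}
For $r=1$ this holds with the data of the free theory. Below, $\equiv$ means equality modulo $g^{r+1}$, and $(\pi Z)_j$ is the component of matter antifield number $j$.

We begin by adding $g^r(\pi Z)_0$ to $F_0$ and $g^r(1-\Pi)(\pi Z)_1$ to $F_1$. This preserves the normalization and the form of (\ref{ind}). For the new $Z$,
\begin{equation}
(\pi Z)_0=0,\qquad(\pi Z)_1\ \text{is $\sm$-exact}. \label{piZ}
\end{equation}
By (\ref{obs}), the right-hand side of (\ref{master}) is $\equiv-g^rsZ$. Since $s$ preserves the $B$-degree, we can examine its three lines separately.
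\begin{enumerate}
\item In $B$-degree $2$, property (P1) gives (\ref{c1}) modulo $g^{r+1}$.
\item In $B$-degree $1$, applying $\pi$ shows that $XF_1$ is $\sm$-exact modulo $g^{r+1}$. Therefore $XF_1\equiv\Pi XF_1=X\Pi F_1=0$, which is (\ref{c3}). Statement A now gives $X\Sigma\equiv0$, and then (P1) gives (\ref{c2}).
\item In $B$-degree $0$, applying $\pi$ gives $\mathcal R\equiv-g^r\sm\pi Z'$, where $Z'$ is the part of $Z$ of $B$-degree $0$. By (\ref{piZ}), the component with $j=0$ is (\ref{c4}). The component with $j=1$ is $\Omega_1\equiv-s_L\big(F_2+g^r(\pi Z')_2\big)$, which is (\ref{c5}). Statement B now gives $\cE\equiv I(\alpha)$, and then (P1) gives (\ref{c6}).
\end{enumerate}
The data are thus admissible modulo $g^{r+1}$. Consequently (\ref{master}) is $\equiv0$, and $sZ=0$.

By (\ref{piZ}) and (P4), the cocycle $\pi Z$ is exact, say $\pi Z=\sm y$. Property (P2), applied to $Z-s\lambda y$, gives $Z=I(\vartheta)+sY$ with $\vartheta$ of the form (\ref{Theta}). We remove $sY$ by the canonical transformation generated by $g^rY$, and we replace $\Theta$ with $\Theta+g^r\vartheta$. This replacement changes $\Sigma$ only at order $g^{r+1}$. Indeed, the only term of order $g^0$ on which $Q$ acts in (\ref{recF}) and (\ref{recS}) is $S^{\mathrm m}$, and $QS^{\mathrm m}=0$.

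We have obtained (\ref{ind}) with $r+1$ in place of $r$. Step $r$ changes nothing below order $g^r$, so the data and the product of canonical transformations converge as formal series. The limiting data are admissible modulo every power of $g$, and $\bar S$ is equivalent to $S[\cD]$.

\subsection{Properties of the obstruction\label{obstr}}

Let (\ref{c1})--(\ref{c5}) hold. The function $\alpha$ vanishes if $n_1\le4$, because it has degree five in the anticommuting $\eta^a$. It also vanishes if $L$ and $R$ contain no Levi-Civita symbol. Indeed, the recursions commute with reflections, so the density of $\cE$ is then a true scalar, while that of $I(\alpha)$ is a pseudoscalar.

In practice one need not use the particular maps $\lambda$ and $h$. Let $\Sigma'=S^{\mathrm m}+O(g)$ be any functional of $B$-degree $0$ such that
\begin{equation}
X\Sigma'=0,\qquad\pi\Sigma'=F,\qquad\cE(\Sigma')=I(\alpha'). \label{other}
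\end{equation}
Let $Z$ be the component of $\Sigma'-\Sigma$ of lowest rank $p$, and suppose $p\le4$. Then $Z$ is annihilated by $X$ and $\pi$. It is also $s_0$-closed, as one sees by comparing $\cE(\Sigma')$ with $\cE(\Sigma)$ in rank $p-1$. By (P3), $Z=s_0Y+I(\vartheta)$, where $Y$ is $X$-invariant of rank $p+1$, and $\vartheta=0$ unless $p=4$. For the part of $Z$ without $\tilde\eta$ we use (P2) instead, $X$-invariance being automatic there.

The canonical transformation generated by $Y$ preserves the form $S^{\mathrm{BF}}+I(\Theta)+\Sigma'$, and subtracts $s_0Y$ from $\Sigma'$ up to terms of higher rank. It preserves (\ref{other}) with the same $\alpha'$, because $(Y,I(Q\Theta_0+\alpha'))=0$. After at most five such steps, $\Sigma'-\Sigma$ equals $I(\vartheta)$ up to terms of rank at least $5$. Comparing the two expressions for $\cE$ in rank $4$ and using (P1), we get
\begin{equation}
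\alpha'=\alpha+Q\vartheta. \label{amb}
\end{equation}
If $F$ and $\Sigma'$ have weight at most two, no rank above two ever occurs. In that case these transformations map $\Sigma'$ exactly onto $\Sigma$.

\section{Main results: Lagrangian formulation and particle content\label{inter}}

\subsection{General form of the Lagrangian action}

The outcome of the previous section is our first main result.

\medskip\noindent\textbf{Result 1.} \emph{For all admissible data, $S[\cD]$ is a consistent, local, Poincar\'e-invariant deformation of the model (\ref{free}). Conversely, every such deformation, whatever its number of derivatives, is equivalent to $S[\cD]$ for some admissible data.}
\medskip

Setting the ghosts and antifields to zero in (\ref{SD}) gives the general interacting action
\begin{align}
\bar S^{\mathrm L}=\int\Big[&\big(d\varphi^i-W^i_aA^a\big)H_i+\big(dA^c+\tfrac12C^c_{ab}A^aA^b\big)B_c+\tfrac12M^{ab}B_aB_b \nonumber\\
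&+\tfrac1{4!}\Lambda_{abcd}A^aA^bA^cA^d\Big]+\Sigma^{\mathrm L}[\varphi,A,\phi]. \label{action}
\end{align}
The matter part $\Sigma^{\mathrm L}$ contains neither $B$ nor $H$. It reduces to $\int d^4x\,L$ for constant $\varphi$ and $A=0$, and it obeys
\begin{equation}
M^{ab}\,\delta\Sigma^{\mathrm L}/\delta A^b=0. \label{MJ}
\end{equation}
The fields on which it depends transform as
\begin{gather}
\bar\delta\varphi^i=W^i_a\epsilon^a,\qquad\bar\delta A^c=d\epsilon^c+C^c_{ab}A^a\epsilon^b+M^{cb}\xi_b, \nonumber\\
\bar\delta\phi^A=R^A_a\epsilon^a+\cdots,
\end{gather}
where the dots vanish when $A=0$ and both $\varphi$ and $\epsilon$ are constant.

\subsection{Solutions to the consistency equations: mass terms}

\subsubsection{Two-derivative solutions}

Consider all data of the form
\begin{equation}
L=\tfrac12G_{AB}(\varphi,\phi)\partial_\mu\phi^A\partial^\mu\phi^B-\mathcal V(\varphi,\phi),\qquad R^A_a=K^A_a(\varphi,\phi).
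\end{equation}
Here $\alpha=0$ by parity. If $\Omega_1$ is $s_L$-exact, then $\Omega_1=s_L\kappa_L\Omega_1$, so its leading order in $g$ is $\sm$-exact. As it has no derivatives, it vanishes. Hence $F=F_0+F_1$, and the consistency equations become
\begin{gather}
\{\Theta,\Theta\}=0,\qquad M^{ab}K^A_b=0,\qquad[V_a,V_b]=C^c_{ab}V_c, \nonumber\\
V_a\mathcal V=0,\qquad W^i_a\,\partial_iG+\mathcal L_{K_a}G=0, \label{two}
\end{gather}
where the Lie derivative is taken at fixed $\varphi$. Conditions of this type are known from Lie algebroid gauge theories~\cite{MS}.

The deformation can be written in closed form. With $K^A=\eta^aK^A_a$ and $\nabla_\mu\phi^A=\partial_\mu\phi^A-b_\mu K^A$, take
\begin{equation}
\Sigma'=\int d^4x\Big(\tfrac12G_{AB}\nabla_\mu\phi^A\nabla^\mu\phi^B-\mathcal V+\phi^*_AK^A\Big). \label{closed}
\end{equation}
Let $\delta_K$ be the derivation that commutes with $\partial_\mu$, sends $\phi^A$ to $K^A$, and annihilates the other variables. The closure relation in (\ref{two}) gives $(Q+\delta_K)K^A=0$, which cancels the term in $\cE(\Sigma')$ containing $\phi^*$. The same relation, combined with $s_0b_\mu K^A=\partial^{\mathrm{BF}}_\mu K^A$, gives
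\begin{equation}
(s_0+Q+\delta_K)\nabla_\mu\phi^A=\nabla_\mu\phi^B\,\partial K^A/\partial\phi^B.
\end{equation}
The rest of $\cE(\Sigma')$ then vanishes by the second line of (\ref{two}). Moreover $X\Sigma'=0$, because $XK^A=0$. By Section~\ref{obstr}, $\Sigma'$ is equivalent to $\Sigma$. For these data we may therefore take
\begin{equation}
\Sigma^{\mathrm L}=\int d^4x\Big[\tfrac12G_{AB}\big(\partial_\mu\phi^A-K^A_aA^a_\mu\big)\big(\partial^\mu\phi^B-K^B_bA^{b\mu}\big)-\mathcal V\Big]. \label{sigma}
\end{equation}
This action contains a mass term with the matrix $G_{AB}K^A_aK^B_b$.

Every real Lie algebra occurs with a positive definite mass matrix. Let $t_a$ be a basis with structure constants $f^c_{ab}$, take $N=n_1$, and use $\exp(g\phi^at_a)$ as coordinates on the group. Let $e_a=g^{-1}\partial/\partial\phi^a+O(1)$ be the left-invariant vector fields, and let $G$ be the right-invariant metric equal to $k$ at $\phi=0$. Then $K_a=g^2e_a$ and $C^c_{ab}=g^2f^c_{ab}$ solve (\ref{two}) with $W=M=\Lambda=\mathcal V=0$. The mass matrix at $\phi=0$ is $g^2k_{ab}$. This is the non-Abelian Stueckelberg construction~\cite{KG}. Its structure constants enter at order $g^2$, so it is missed if new cocycles are admitted only at order one.

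\subsubsection{The case of a single BF model}

The models of~\cite{BS} correspond to $n_0=n_1=1$, $M=0$, and
\begin{equation}
W=g\,w(\varphi),\quad K^A=g\,\bar n^A,\quad G=k+g\mu,\quad\mathcal V=g\,v,
\end{equation}
where $\bar n^A=n^A(\varphi)+T^{AB}(\varphi)\phi_B$, and $w,\bar n,\mu,v$ do not depend on $g$. The second line of (\ref{two}) then gives the two consistency equations of that paper.

These equations can be solved completely on any interval where $w\ne0$. Let $\phi=\Phi(\varphi,\phi')$ be the solution of
\begin{equation}
w\,\partial\Phi/\partial\varphi=\bar n(\varphi,\Phi)
\end{equation}
that equals $\phi'$ at a chosen point of the interval. For each $\varphi$ it is a Euclidean motion, with rotation part $U(\varphi)$. The consistency equations say precisely that $v'=v\circ\Phi$ and $\mu'=U^T(\mu\circ\Phi)U$ are functions of $\phi'$ alone. Moreover,
\begin{equation}
\partial_\mu\phi-g\bar nA_\mu=U\partial_\mu\phi'+\frac{\bar n}{w}\big(\partial_\mu\varphi-gwA_\mu\big).
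\end{equation}
All terms of (\ref{sigma}) that contain the last parenthesis are absorbed by a shift of $H$. The matter action becomes
\begin{equation}
\int d^4x\Big[\tfrac12\big(k+g\mu'(\phi')\big)_{AB}\,\partial_\mu\phi'^A\partial^\mu\phi'^B-gv'(\phi')\Big].
\end{equation}
Thus, wherever $w\neq0$, a change of variables removes the mass term and decouples the two sectors. This applies in particular to the type I solutions of~\cite{BS}. The change of variables is not the identity at $g=0$, which is why the deformation is nontrivial in cohomology.

\subsubsection{A higher-derivative solution}

The obstruction $\alpha$ does not always vanish. Take $N=n_1=5$, $k_{AB}=\delta_{AB}$, $C=M=0$, $R^A_a=g\delta^A_a$, and
\begin{equation}
F_0=S^{\mathrm m}+g\int\phi^1d\phi^2d\phi^3d\phi^4d\phi^5.
\end{equation}
For constant $W$, equations (\ref{c1})--(\ref{c5}) hold and $F=F_0+F_1$. Since $\varphi$ does not enter the recursions, $\alpha$ does not depend on $W$, and we may compute it with $Q=0$.

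Put $K^A=g\eta^A$ and $\Delta=s_0+\delta_K+d$. The forms $\psi^A=\Delta\phi^A-g\tilde\eta^A$ are $\Delta$-closed and have no zero-form part, so $\psi^1\cdots\psi^5=0$. Hence
\begin{equation}
\omega=\sum_{l=1}^5g^{l-1}\tilde\eta^1\cdots\tilde\eta^{l-1}\phi^l\,\psi^{l+1}\cdots\psi^5
\end{equation}
satisfies $\Delta\omega=g^5\tilde\eta^1\cdots\tilde\eta^5$, because the sum telescopes. Adding $g\int\omega$ to (\ref{closed}), with $G=k$ and $\mathcal V=0$, gives a solution of (\ref{other}). By (\ref{amb}),
\begin{equation}
\alpha=g^6\,\eta^1\eta^2\eta^3\eta^4\eta^5.
\end{equation}

For $W=0$ these data are admissible up to order $g^5$ and fail at order $g^6$. This is a flat version of the familiar obstruction to gauging a Wess--Zumino term~\cite{FS}. With one BF scalar, however, (\ref{c6}) is solved by
\begin{equation}
W_a=g\,\delta^1_a,\qquad\Theta_0=-g^5\varphi\,\eta^2\eta^3\eta^4\eta^5.
\end{equation}
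We obtain a consistent model, with mass terms for five vector fields, in which $\{\Theta,\Theta\}\neq0$. Its BF self-interactions violate the master equation when taken alone, and the matter vertex compensates for this.

\subsection{Particle content}

Consider a Poincar\'e-invariant solution of the field equations of (\ref{action}), that is, constant scalars $\varphi_0,\phi_0$ and $A=B=H=0$. From now on $\varphi,A,B,H,\phi$ denote fluctuations, and $W,M$ are evaluated at $\varphi_0$. The argument is linear algebra at fixed momentum. Therefore $g$ may be a number for which the quadratic action is defined, or a formal variable, with amplitudes that are Laurent series.

The linearized equations are those of the matter fields, together with
\begin{equation}
d\varphi=WA,\qquad dA+MB=0,\qquad dB-W^TH+J=0,\qquad dH=J'. \label{lin}
\end{equation}
The three-forms $J$ and the four-forms $J'$ come from $\Sigma^{\mathrm L}$ and are linear in $\varphi,A,\phi$. By (\ref{MJ}), $MJ=0$. The linearized gauge transformations are
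\begin{gather}
\delta\varphi=W\epsilon,\qquad\delta A=d\epsilon+M\xi,\qquad\delta\phi=\cdots, \nonumber\\
\delta B=-d\xi+W^T\zeta+\cdots,\qquad\delta H=d\zeta+\cdots.
\end{gather}
The dots come from $\Sigma$ and are linear in $\epsilon$. Since $X\Sigma=0$, they vanish when $\epsilon$ takes values in the image of $M$.

Take plane waves $e^{iq\cdot x}$ with $q\ne0$, and let $\iota$ be the contraction with a constant vector $y$ such that $iq\cdot y=1$. Then $d\iota+\iota d=1$ and $\iota^2=0$. Performing in turn the transformations with $\epsilon=-\iota A$, $\xi=\iota B$, and $\zeta=-\iota H$, we reach the gauge $\iota A=\iota B=\iota H=0$. In this gauge, contracting (\ref{lin}) with $\iota$ gives
\begin{equation}
\varphi=0,\qquad A=0,\qquad B=-\iota J,\qquad H=\iota J'. \label{axial}
\end{equation}
The matter equation then reduces to the linearized field equation of $L(\varphi_0;[\phi])$.

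Two equivalent solutions with $A=0$ differ by a transformation with $d\epsilon+M\xi=0$. Then $\epsilon=-M\iota\xi$, so they have the same $\phi$. Hence the value of $\phi$ in any gauge with $A=0$ defines a Lorentz-covariant map on gauge classes. This map is injective by (\ref{axial}).

It is also surjective. Given a solution $\phi$ of the linearized scalar equation, define the other fields by (\ref{axial}). The first equation in (\ref{lin}) is obvious. The second follows from $MJ=0$, and the fourth from $J'=d\iota J'$. Let $E$ be the left-hand side of the third. We have $\iota E=0$ by construction, and $dE=0$ by the Noether identity for $\epsilon$, because all the other equations hold. Hence $E=0$. This proves our second main result.

\medskip\noindent\textbf{Result 2.} \emph{Around any Poincar\'e-invariant solution of any of the theories (\ref{action}), and at any nonzero momentum, the linearized solutions modulo gauge transformations are in Lorentz-covariant bijection with the linearized solutions of the ungauged theory $L(\varphi_0;[\phi])$. There are at most $N$ independent modes at each momentum, and all of them are Lorentz scalars.}

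\section{Conclusions and comments\label{concl}}

We have found the general consistent deformation of a collection of four-dimensional BF models and massless real scalars. It is given by (\ref{SD}), with data subject to (\ref{c1})--(\ref{c6}). The two classes of~\cite{BS} belong to its two-derivative part (\ref{sigma}). With more derivatives, the rigid symmetries are allowed to involve derivatives and to close only on shell. The BF structure functions may also cease to satisfy their own master equation.

Mass terms for the vector fields occur for every gauge algebra, but none of them describes a massive vector particle. By Results 1 and 2, this cannot be changed by higher derivatives, by non-Abelian couplings, or by the vertex quadratic in the two-forms. To obtain a massive vector by deformation one must start from a different free theory, such as the Maxwell--scalar systems studied in~\cite{BS2,VS}.

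Our statements are classical and refer to Minkowski spacetime. The equivalence in Result 1 holds in the sense of formal power series in $g$, and its convergence is not claimed. The list of deformations is exhaustive but has repetitions, since different data may be related by a change of variables.

\appendix

\section{Cohomological properties of the BF sector\label{A}}

We use the algebraic Poincar\'e lemma~\cite{BBH2} in the following form. A closed local form of degree less than four, without explicit dependence on $x$, is exact up to its field-independent part. A primitive is given by a linear, Lorentz-covariant homotopy operator, which also provides a primitive for every exact four-form. We write $\varrho$ for this operator when it is applied to $d^{\mathrm m}$, with the $u$ as parameters.

\paragraph{Proof of (P1).} Every term of a divergence, of $sY$, or of $s_0Y$ contains a spacetime derivative. The density of $I(\vartheta)$ contains none, so it must vanish. The coefficient of $u_{0123}$ in this density is $\pm\partial\vartheta/\partial u$. Thus $\vartheta$ is constant, and hence zero.

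\paragraph{A homotopy for forms.} Define an odd derivation $\sigma$, vanishing on the matter variables, by
\begin{equation}
\sigma u=0,\qquad\sigma b_\mu+b_\mu\sigma=0,\qquad[\sigma,\partial^{\mathrm{BF}}_\mu]=b_\mu.
\end{equation}
Then $\cN=s_0\sigma+\sigma s_0$ counts the derivatives and the operators $b_\mu$ that act on the $u$. Let $P$ be the projector onto $\cN=0$.

The derivation $\sigma$ anticommutes with $d^{\mathrm m}$. It also anticommutes with $X$, because their anticommutator vanishes on $u$ and commutes with $b_\mu$ and $\partial_\mu$. Therefore the operator
\begin{equation}
\cH=e^b\big[\sigma\cN^{-1}(1-P)+\varrho P\big]e^{-b}
\end{equation}
anticommutes with $X$. It commutes with multiplication by $\tilde M^{ab}$, because $e^{-b}\tilde M^{ab}=M^{ab}(\varphi)$ and the operator in square brackets is linear over functions of $\varphi$.

Let $E$ be a Lorentz-invariant sum of local forms, with $(s_0+d)E=0$ and $\pi\int E=0$. We claim that
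\begin{equation}
E=\tilde e+(s_0+d)\cH E, \label{forms}
\end{equation}
where $e\in\cO$ is the zero-form part of $PE$ at $\phi=\phi^*=0$.

By (\ref{conj}), $E'=e^{-b}E$ is closed under $s_0+d^{\mathrm m}$. Its part with $\cN\neq0$ is therefore $(s_0+d^{\mathrm m})\sigma\cN^{-1}(1-P)E'$. The remaining part $PE'=PE$ is $d^{\mathrm m}$-closed, and its four-form component is $d^{\mathrm m}$-exact because $\pi\int E=0$. So it equals $d^{\mathrm m}\varrho PE'$ plus a matter-independent form of degree less than four. By Lorentz invariance that form is the zero-form $e$. Since $s_0\varrho P=0$, this proves (\ref{forms}).

\paragraph{Proof of (P2).} First let $s_0Z=0$ and $\pi Z=0$. An $s_0$-exact form has no field-independent part, so the algebraic Poincar\'e lemma solves the descent equations. This gives $E$ with $\int E=Z$ and $(s_0+d)E=0$. By (\ref{forms}), $Z=I(e)+s_0Y$ with $Y=\int\cH E$. If $Z$ is homogeneous, we may keep only the component of $Y$ with the same weight and with rank higher by one. In particular $\pi Y=0$.

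Now let $sZ=0$ and $\pi Z=0$, with $Z$ of fixed weight. Its component of lowest rank is annihilated by $s_0$ and $\pi$, so it equals $I(e)+s_0Y$. Subtracting $I(e)+sY$ from $Z$ raises the lowest rank and preserves the hypotheses. The process ends because the rank is bounded by the weight.

\paragraph{Proof of (P3).} Let $\Gamma$ have degree $l\ge1$ in the components of $\tilde\eta$. Define the forms $E_a=\delta\Gamma/\delta\tilde\eta^a$ by $\delta\Gamma=\int\delta\tilde\eta^aE_a$, so that $l\,\Gamma=\int\tilde\eta^aE_a$. We set
\begin{equation}
h\Gamma=-\frac1l\int\tilde\eta^a\,\cH E_a,\qquad\tau\Gamma=\frac1l\,\eta^ae_a, \label{hdef}
\end{equation}
where $e_a$ is obtained from $E_a$ as in (\ref{forms}). Assign rank and weight $-1$ to $dx^\mu$. Then $b$ preserves both gradings, while $\sigma$ and $\varrho$ preserve the weight and raise the rank by one. This gives the stated degrees of $h$ and $\tau$.

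Suppose that $s_0\Gamma=0$. Varying this equation, with $(s_0+d)\delta\tilde\eta^a=0$, gives $(s_0+d)E_a=0$. If $\pi\Gamma=0$, then also $\pi\int E_a=\partial(\pi\Gamma)/\partial\eta^a=0$. Formula (\ref{forms}) now yields
\begin{equation}
l\,\Gamma=\int\tilde\eta^a\tilde e_a-s_0\int\tilde\eta^a\,\cH E_a,
\end{equation}
which is (\ref{h1}).

Suppose instead that $X\Gamma=0$. Since $X$ lowers $l$ by one, each degree can be treated separately. We have $\tilde M^{ab}E_a=0$ by (\ref{Xinv}). Varying $X\Gamma=0$ with respect to $\tilde\eta$ gives $XE_a=0$, because $X\tilde\eta$ does not depend on $\tilde\eta$. Hence
\begin{equation}
X\int\tilde\eta^a\,\cH E_a=-\int\tilde\beta_b\,\cH\big(\tilde M^{ab}E_a\big)+\int\tilde\eta^a\,\cH XE_a=0,
\end{equation}
which is (\ref{h2}). The operator $\cH$ does not depend on $g$, so both arguments hold modulo any power of $g$.

\section{Cohomological properties of the matter sector\label{B}}

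\paragraph{Proof of (P4).} We make explicit the argument for linear theories in~\cite{BBH1}, in order to control the dependence on the parameters $u$. As coordinates we take $\phi$ and its traceless derivatives, together with $\Box\phi$, $\phi^*$, and all their derivatives. The last two sets form contractible pairs for $\sm$. The usual homotopy $\kappa_0$ for these pairs gives $f=\sm\kappa_0f$ in two cases: if $f$ is a closed local function with $j\ge1$, or if $j=0$ and $f$ vanishes on shell.

Let $Z$ be a closed rigid functional with $j\ge1$, and put $E_A=\delta Z/\delta\phi^A$, $E^{*A}=\delta Z/\delta\phi^*_A$. Varying $\sm Z=0$ gives
\begin{equation}
\sm E^{*A}=0,\qquad\sm E_A=\Box E^*_A. \label{EL}
\end{equation}
Assume that $j\ge2$, or that $j=1$ and $E^{*A}$ vanishes on shell. One of these conditions holds for every exact $Z$. Then $E^{*A}=\sm\kappa_0E^{*A}$, and $E_A-\Box\kappa_0E^*_A$ is closed. It follows that
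\begin{align}
&\int d^4x\,\big(\phi^AE_A+\phi^*_AE^{*A}\big) \nonumber\\
&\qquad=\sm\int d^4x\,\big[\phi^A\kappa_0(E_A-\Box\kappa_0E^*_A)-\phi^*_A\kappa_0E^{*A}\big]. \label{Nm}
\end{align}

For any rigid $Z$ with $j\ge1$, let $\kappa'Z$ be obtained from the integral on the right by scaling $\phi$ and $\phi^*$ by $t$ and applying $\int_0^1dt/t$. This operation preserves smoothness and does not act on the parameters $u$. Under the above assumptions, (\ref{Nm}) gives $Z=\sm\kappa'Z$. Hence $\Pi=\sm\kappa'$ is a projector onto the exact functionals, and closed functionals with $j\geq2$ are exact.

Set $\kappa=(1-\Pi)\kappa'\Pi$, so that $\sm\kappa=\Pi$. For $Y$ with $j\ge2$, the difference $Y-\kappa'\sm Y$ is closed and therefore exact. Thus $\kappa\sm Y=(1-\Pi)Y$, which proves (P4).

\paragraph{Proof of (P5).} For $j=1$, equation (\ref{EL}) shows that $\Box E^{*A}$ vanishes on shell. Expand the on-shell restriction of $E^{*A}$ around a constant value of $\phi$. Evaluated on plane waves, its Taylor term of degree $l\ge2$ gives a polynomial on the product of $l$ complex null cones, and this polynomial is annihilated by $(q_1+\dots+q_l)^2$. The product of cones is irreducible and this factor does not vanish identically on it, so the polynomial is zero. Powers of null vectors span the traceless symmetric tensors, so the Taylor term is zero as well.

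This holds around every constant, and $E^{*A}$ is polynomial in the derivatives. Hence $E^{*A}$ is affine on shell, and Lorentz invariance reduces it to $n^A+T^{AB}\phi_B$. The terms that vanish on shell contain at least two derivatives. Since $\sm$ preserves the weight, they form a separate cocycle, which is exact by the previous proof. The remaining cocycle condition, $\int d^4x\,T^{AB}\phi_B\Box\phi_A=0$, says that $T$ is antisymmetric. A nonzero $n^A+T^{AB}\phi_B$ does not vanish on shell, so its class is nontrivial.

\end{document}
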